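# Fukushima's decomposition for all semi-Dirichlet forms, and its converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be the Markov process of an arbitrary quasi-regular semi-Dirichlet form. We prove that for every $u$ in the form domain, $u(X)$ is the sum, on the whole time axis, of a local martingale and a continuous process of zero quadratic variation. Conversely, if the quadratic sums of a measurable function along $X$ are bounded in probability along one sequence of grids, then the function is locally in the form domain. We classify all additive functionals with this property, with no moment or energy assumption. Finally, we show that the control hypotheses of Ma–Ma–Sun, Ma–Sun–Wang and Chen–Ma–Sun always hold.

## 1. Introduction

### 1.1 Setting

We use the setting of [MMS]. Let $E$ be a metrizable Lusin space, $m$ a $\sigma$-finite measure, and $(\mathcal E,D)$ a quasi-regular semi-Dirichlet form on $L^2(E;m)$ [MOR]. Its semigroup $T_t$ is sub-Markovian, but the adjoint $\hat T_t$ need not be. The resolvents are $G_\alpha$ and $\hat G_\alpha$. We write $\|u\|=\mathcal E_1(u,u)^{1/2}$. The sector condition reads $|\mathcal E_1(u,v)|\le K\|u\|\|v\|$.

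Let $(X_t,\mathcal F_t,\mathbf P_x)$ be the properly associated process, with lifetime $\zeta$, transition function $P_t$ and resolvent $R_\alpha$. After discarding an exceptional set we may take $P_t$ Borel. Functions vanish at the cemetery. Additive functionals (AFs) are as in [FOT, MMS]. A *local AF* is required to be càdlàg and additive only on $[0,\zeta)$.

Let $\Theta$ be the set of increasing sequences $\{V_n\}$ of quasi-open sets that cover $E$ quasi-everywhere (q.e.). We write $u\in D_{loc}$ if $u=u_n$ a.e. on $V_n$ for some $\{V_n\}\in\Theta$ and $u_n\in D$. Put
$$D_b=D\cap L^\infty,\qquad D_V=\{u\in D:u=0\text{ q.e. off }V\},\qquad \tau_V=\inf\{t\ge0:X_t\notin V\}.$$
Let $S_0$ be the set of measures $\nu$ that charge no exceptional set and satisfy $\|\nu\|_*:=\sup\{\nu(|u|):\|u\|\le1\}<\infty$.

Fix a probability measure $\mu$ equivalent to $m$; the choice does not affect the following notions. For a process $Z$ and a deterministic partition $\pi=(t_i)$ of $[0,T]$, put
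$$Q_\pi(Z)=\sum_i(Z_{t_{i+1}}-Z_{t_i})^2,\qquad Q^\delta_T(Z)=\sum_{1\le j\le T/\delta}(Z_{j\delta}-Z_{(j-1)\delta})^2 .$$

* $Z$ has *zero quadratic variation* if, for each $T$, $Q_\pi(Z)\to0$ in $\mathbf P_\mu$-probability as the mesh tends to $0$. We add "on $[0,\zeta)$" if this holds on the event $\{T<\zeta\}$.
* A *Dirichlet process* is the sum of a $\mathbf P_\mu$-semimartingale and a continuous adapted process of zero quadratic variation.
* $Z$ is a semimartingale (or Dirichlet process) *on $[0,\zeta)$* if, for some stopping times $\tau_k\uparrow\zeta$, it agrees on each $[0,\tau_k)$ with a semimartingale (or Dirichlet process).
* $Z$ has *tight quadratic sums* if there is a sequence $\delta_n\downarrow0$ such that
$$\lim_{R\to\infty}\sup_n\mathbf P_\mu\big(Q_T^{\delta_n}(Z)>R,\ T<\zeta\big)=0\quad\text{for every }T.\tag{1.1}$$

A Dirichlet process on $[0,\zeta)$ satisfies (1.1) for every sequence $\delta_n\downarrow0$. Indeed, the quadratic sums of a semimartingale converge in probability, and $\mathbf P_\mu(\tau_k\le T<\zeta)\to0$.

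### 1.2 Previous results

For Dirichlet forms, Fukushima's decomposition writes $u(X_t)-u(X_0)$, $u\in D$, as a martingale AF plus a continuous AF of zero energy [FOT, MR1]. The proofs use that $\hat T_t$ is sub-Markovian. For semi-Dirichlet forms the following was known.

* Ma, Ma and Sun [MMS] treat diffusions under a *local control* hypothesis **(LC)**: for some $\{V_n\}\in\Theta$, each $D_{V_n}$ is the domain of a Dirichlet form $\eta^{(n)}$ on $L^2(V_n;m)$ with $\eta^{(n)}_1(u,u)\asymp\mathcal E_1(u,u)$.
* Oshima [O] treats bounded $u\in D$ under his contraction hypothesis $(\mathcal E.5)$.
* Ma, Sun and Wang [MSW] allow jumps. They assume a *product estimate* **(PE)**: for some $\{V_n\}\in\Theta$ and all bounded $u,v\in D_{V_n}$, one has $uv\in D$ and $\mathcal E(uv,uv)\le C_n(\|u\|^2+\|v\|^2)$, where $C_n$ is a locally bounded function of $\|u\|_\infty+\|v\|_\infty$. They obtain a decomposition up to the lifetime when the jumps of $u$ satisfy a square integrability condition (S).
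* Chen, Ma and Sun [CMS] keep (PE) and avoid (S) by subtracting the large jumps. They prove an Itô formula under (LC).

Beznea and Cîmpean [BC, §2.2] note that the decomposition was not known without additional hypotheses.

The functions that turn $X$ into a Dirichlet process have been characterized for particular diffusions. See [CM] for Brownian motion, [EW] for reflected Brownian motion, and [LZ] for "regular" Dirichlet processes of uniformly elliptic symmetric diffusions. For Dirichlet forms, representation theorems for continuous AFs are due to Oshima and Yamada [OY], who assume locally zero energy, and to Walsh [W, Theorem 2.6], who assumes locally finite energy and zero quadratic variation.

### 1.3 New results

Elements of $D$ and $D_{loc}$ are represented by quasi-continuous versions.

**Theorem 1.** *For every $u\in D$ there is a unique pair of finite AFs $M^u,N^u$ such that $M^u$ is a $\mathbf P_x$-local martingale on $[0,\infty)$ for q.e. $x$, $N^u$ is continuous with zero quadratic variation, and*
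$$u(X_t)-u(X_0)=M^u_t+N^u_t,\qquad 0\le t<\infty,\quad\mathbf P_x\text{-a.s. for q.e. }x .$$
*There is a constant $C$, depending only on the form, such that for every probability $\nu\in S_0$ and all $T,\lambda>0$,*
$$\mathbf P_\nu\Big(\sup_{t\le T}\big(|M^u_t|+|N^u_t|\big)>\lambda\Big)\le\frac{Ce^T}{\lambda}\,\|\nu\|_*\|u\|.\tag{1.2}$$

In contrast with the case of Dirichlet forms, $M^u$ need not be locally square integrable (Example 3.4).

**Theorem 2.** *For a Borel function $u:E\to\mathbb R$ the following are equivalent.*

1. *$u\in D_{loc}$.*
2. *$u$ has an $m$-version $\tilde u$ such that $\tilde u(X)$ is a Dirichlet process on $[0,\zeta)$.*
3. *$u(X)$ has tight quadratic sums.*

**Theorem 3.** *For a local AF $A$ the following are equivalent.*

1. *On $[0,\zeta)$ we have $A_t=u(X_t)-u(X_0)+S_t$, where $u\in D_{loc}$ and $S$ is a local AF that is a semimartingale on $[0,\zeta)$ under $\mathbf P_\mu$ and under $\mathbf P_x$ for q.e. $x$.*
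2. *$A$ is a Dirichlet process on $[0,\zeta)$.*
3. *$A$ has tight quadratic sums.*

*Moreover, suppose $A$ is continuous on $[0,\zeta)$. Then it has zero quadratic variation there if and only if there are $\{V_n\}\in\Theta$ and $u_n\in D$ such that $A-N^{u_n}$ has locally finite variation on $[0,\tau_{V_n})$, $\mathbf P_x$-a.s. for q.e. $x$.*

So Fukushima's functionals and additive semimartingales together account for all additive Dirichlet processes. To my knowledge, Theorems 2 and 3 are new even for symmetric Dirichlet forms.

**Theorem 4.** *Every quasi-regular semi-Dirichlet form satisfies* (PE) *with $V_n=E$. It also satisfies* (LC)*, with symmetric forms $\eta^{(n)}$.*

Hence (LC) and (PE) can be deleted from the transformation formulas of [MMS, MSW] and from the stochastic integral and Itô formula of [CMS].

As in those papers, quadratic variation refers to $\mathbf P_\mu$. We do not claim that the quadratic sums converge under $\mathbf P_x$ for q.e. $x$.

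The proofs of Theorems 1 and 2 use no dual process. Both compare $\operatorname{Re}(f,T_tf)$ with $(|f|,T_t|f|)$ for a complex function $f$. The difference measures the squared increments of $\arg f$ along $X$. This is a quantitative version of the first Beurling–Deny criterion.

## 2. Preliminaries

Fix a Borel function $\phi\in L^1(m)$ with $0<\phi\le1$. Put $h=R_1\phi$ and $\hat h=\hat G_1\phi$. Then $0<h\le1$ everywhere, $\hat h>0$ a.e., and $e^{-t}\hat T_t\hat h\le\hat h$. We take $\mu$ proportional to $(\phi\wedge\hat h)\,m$. Then $\mu\in S_0$ and
$$e^{-t}\mu P_t\le C\,\hat h\,m\qquad(t\ge0).\tag{2.1}$$
Unsubscripted constants $C$ depend only on the form and $\phi$.

We use the following standard facts from [MOR], [K] and [MMS, §5]. Numbering in [MMS] follows the arXiv version.

**(F1)** An inequality between quasi-continuous functions that holds a.e. on a quasi-open set holds q.e. there. For Borel $f\in L^2$, $R_1f$ is a quasi-continuous version of $G_1f$. In particular, if $m(B)=0$, then for q.e. $x$ we have $\mathbf P_x(X_t\in B)=0$ for a.e. $t$. From q.e. starting point, a given exceptional set is never visited.

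**(F2)** If $u_n\to u$ in $D$, then along a subsequence $u_n(X)\to u(X)$ locally uniformly on $[0,\infty)$, $\mathbf P_x$-a.s. for q.e. $x$ [MMS, Lemmas 5.5, 5.6]. In particular, that subsequence converges q.e. Approximation by resolvents shows that $u(X)$ is càdlàg on $[0,\infty)$.

**(F3)** Every $w\in D$ has a 1-excessive majorant $p\in D$ with $\|p\|\le K\|w\|$ [MOR, Proposition 2.8]. For q.e. $x$, $e^{-t}p(X_t)$ is a nonnegative $\mathbf P_x$-supermartingale.

**(F4)** For $\nu\in S_0$ one has $\nu R_1=\hat U_1\nu\cdot m$, where $\hat U_1\nu\in D$ and $\|\hat U_1\nu\|\le\|\nu\|_*$. A Borel set that is null for every probability in $S_0$ is exceptional [MMS, Remark 5.2, Theorem 5.3].

**(F5)** $(u-T_tu,u)\le Ct\|u\|^2$ for $u\in D$ and $t>0$. This is trivial for $t\ge1$. For $t\le1$ the left side is $\int_0^t\mathcal E(T_su,u)\,ds$, and $T_s$ restricts to a strongly continuous semigroup on $D$ [AFRS, Theorem 3.4].

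**(F6)** If $\{V_n\}\in\Theta$, then $\tau_{V_n}\uparrow\zeta$, $\mathbf P_x$-a.s. for q.e. $x$, and $D_{V_n}$ is dense in $L^2(V_n;m)$. The fine interiors of the sets of an $\mathcal E$-nest form an element of $\Theta$.

The semi-Dirichlet property gives $\mathcal E_1(w\wedge a,(w-a)^+)\ge0$ for $w\in D$ and $a\ge0$ [MR1, Theorem I.4.4]. So $\|(w-a)^+\|^2\le\mathcal E_1(w,(w-a)^+)$, and therefore
$$\|(w-a)^+\|\le K\|w\|.\tag{2.2}$$

**Lemma 2.1.** *If $w\in D_b$, $F\in C^2(\mathbb R)$ and $F(0)=0$, then $F(w)\in D_b$. The space $D_b$ is an algebra, and*
$$\|uv\|\le2K(\|u\|_\infty+\|v\|_\infty)(\|u\|+\|v\|).$$

*Proof.* With $R=\|w\|_\infty$, Taylor's formula gives
$$F(w)=F'(0)w+\int_0^R\big[F''(a)(w-a)^++F''(-a)(-w-a)^+\big]\,da .$$
The Riemann sums converge in $L^2$ and are bounded in $D$ by (2.2). So $F(w)\in D$, and $\|w^2\|\le4KR\|w\|$. Polarization finishes the proof. ∎

This proves the first assertion of Theorem 4.

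## 3. The decomposition

### 3.1 The basic estimates

**Lemma 3.1.** *Let $u,p\in L^2$ be Borel with $|u|\le p$. Put $v=u/p$, with $v=0$ where $p=0$, and*
$$k_t(x)=\mathbf E_x\big[p(X_t)\,(v(X_t)-v(x))^2\big].$$
*Then*
$$\int p\,k_t\,dm\le4\big[(u-T_tu,u)+(p-T_tp,p)\big].$$

*Proof.* Let $f=p+iu$. For $x,y\in E$ put $z=\overline{f(x)}f(y)$. Then
$$\operatorname{Im}z=p(x)p(y)(v(y)-v(x)),\qquad|z|\le2p(x)p(y),\qquad(\operatorname{Im}z)^2\le2|z|(|z|-\operatorname{Re}z).$$
Hence $p(x)p(y)(v(y)-v(x))^2\le4(|z|-\operatorname{Re}z)$. Integrating against $m(dx)P_t(x,dy)$ gives
$$\int p\,k_t\,dm\le4\big[(|f|,T_t|f|)-(p,T_tp)-(u,T_tu)\big].$$
Finally, $(|f|,T_t|f|)\le\|p\|_2^2+\|u\|_2^2$ because $T_t$ is an $L^2$-contraction. ∎

Now fix nonzero $u,w\in D$ with $w\ge0$. By (F3) and (2.2) there is a 1-excessive $p\in D$ with
$$p\ge|u|+\frac{\|u\|}{\|w\|}\,w,\qquad\|p\|\le C\|u\|.$$
Choose its version so that $p\ge|u|$ everywhere. Lemma 3.1 and (F5) give
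$$\int w\,k_t\,dm\le Ct\,\|u\|\|w\|.\tag{3.1}$$

For $\lambda>0$ put
$$Y_t=e^{-t}p(X_t),\qquad U_t=e^{-t}u(X_t)=Y_t\,v(X_t),\qquad\sigma=\inf\{t\ge0:Y_t>\lambda\}.$$
Let $\nu\in S_0$ be a probability. Optional stopping gives
$$\lambda\mathbf P_\nu(\sigma<\infty)\le\mathbf E_\nu[Y_\sigma;\sigma<\infty]\le\nu(p)\le C\|\nu\|_*\|u\|.\tag{3.2}$$
For deterministic times $0\le t_0<t_1<\cdots$, write $\Delta_iZ=Z_{t_{i+1}}-Z_{t_i}$.

**Lemma 3.2.** *With this notation,*
$$\mathbf E_\nu\sum_{i:\,t_{i+1}<\sigma}(\Delta_iU)^2\le4\lambda\,\nu(p)+2\lambda\sum_ie^{-t_i}\,\nu P_{t_i}k_{t_{i+1}-t_i}.\tag{3.3}$$

*Proof.* We have $\Delta_iU=v(X_{t_i})\Delta_iY+Y_{t_{i+1}}\Delta_iv(X)$, and $|v|\le1$. Put $Z=Y\wedge\lambda$. If $t_{i+1}<\sigma$, then
$$(\Delta_iU)^2\le2(\Delta_iZ)^2+2\lambda\,Y_{t_{i+1}}(\Delta_iv(X))^2 .$$
By the Markov property, the expectation of $Y_{t_{i+1}}(\Delta_iv(X))^2$ is $e^{-t_{i+1}}\nu P_{t_i}k_{t_{i+1}-t_i}$.

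For the first term we use the classical square function bound for a supermartingale $Z$ with values in $[0,\lambda]$:
$$\begin{aligned}\mathbf E_\nu\sum_{i<n}(\Delta_iZ)^2&=\mathbf E_\nu\Big[Z_{t_n}^2-Z_{t_0}^2-2\sum_{i<n}Z_{t_i}\Delta_iZ\Big]\\&\le\lambda\mathbf E_\nu Z_{t_n}+2\lambda\mathbf E_\nu[Z_{t_0}-Z_{t_n}]\le2\lambda\,\nu(p).\qquad∎\end{aligned}$$

Part (b) below is a weak-type, non-stationary analogue of the Kipnis–Varadhan inequality [KV].

**Proposition 3.3.**

(a) *For $u\in D$ and every partition $\pi$ of $[0,T]$,*
$$\mathbf P_\mu\big(Q_\pi(U)>\lambda^2\big)\le C(1+T)\|u\|/\lambda .$$

(b) *For bounded Borel $f\in L^2$ and every probability $\nu\in S_0$,*
$$\mathbf P_\nu\Big(\sup_{t\ge0}\Big|\int_0^te^{-s}f(X_s)\,ds\Big|>\lambda\Big)\le C\|\nu\|_*\|G_1f\|/\lambda .$$

*Proof.* (a) Take $w=\hat h$ and $\nu=\mu$. By (2.1), (3.1) and (3.2), the right side of (3.3) is at most $C\lambda(1+T)\|u\|$. Apply Markov's inequality on $\{\sigma=\infty\}$ and (3.2) on its complement.

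(b) Take $u=R_1f$ and $w=\hat U_1\nu$, and put $\beta=\|\nu\|_*\|u\|$. The process
$$\bar M_t=U_t-U_0+\int_0^te^{-s}f(X_s)\,ds$$
is a bounded martingale.

Apply (3.3) to the shifted grid $t_i=(i+r)\delta$, where $0<r<1$. By (F4) and (3.1),
$$\int_0^1\sum_ie^{-t_i}\nu P_{t_i}k_\delta\,dr=\frac1\delta\,\nu R_1k_\delta=\frac1\delta\int w\,k_\delta\,dm\le C\beta .$$
For fixed $r$, as $\delta\to0$, the running quadratic sums of the semimartingale $U$ converge to $[\bar M]$, locally uniformly in probability. The omitted increment over $[0,t_0]$ tends to $0$ by right continuity. Fatou's lemma, first in $\omega$ and then in $r$, therefore gives
$$\mathbf E_\nu[\bar M]_{\sigma-}\le C\lambda\beta .$$

On $\{0<\sigma<\infty\}$ the jump of $\bar M$ at $\sigma$ has size at most $Y_{\sigma-}+Y_\sigma\le2Y_\sigma$. The convex function $\Phi(x)=\sqrt{1+x^2}-1$ has moderate growth, and $\Phi(a+b)\le a^2+b$ for $a,b\ge0$. The Burkholder–Davis–Gundy inequality for $\Phi$ [DM, VII.92] and (3.2) yield
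$$\mathbf E_\nu\Phi\Big(\sup_{t\le\sigma}\frac{|\bar M_t|}\lambda\Big)\le C\,\mathbf E_\nu\Phi\Big(\frac{[\bar M]_\sigma^{1/2}}\lambda\Big)\le C\Big(\frac{\mathbf E_\nu[\bar M]_{\sigma-}}{\lambda^2}+\frac{2\nu(p)}\lambda\Big)\le\frac{C\beta}\lambda .$$
So, outside an event of probability at most $C\beta/\lambda$, we have $\sigma=\infty$ and $\sup|\bar M|\le\lambda$. There $|U|\le\lambda$, and the integral in (b) is bounded by $3\lambda$. Rescaling $\lambda$ finishes the proof. ∎

### 3.2 Proof of Theorem 1

*Construction.* As in Fukushima's proof, we approximate by resolvents. Choose bounded Borel $f_n\in L^2$ such that $u_n=R_1f_n$ satisfies $\|u_n-u\|\le4^{-n}$ and the conclusion of (F2). Put
$$B^n_t=\int_0^tf_n(X_s)\,ds,\qquad\bar B^n_t=\int_0^te^{-s}f_n(X_s)\,ds .$$
Apply Proposition 3.3(b) to $f_{n+1}-f_n$ with $\lambda=2^{-n}$. By Borel–Cantelli, $\bar B^n$ converges uniformly to a limit $\bar B$, $\mathbf P_\nu$-a.s. for every probability $\nu\in S_0$. By (F4) this holds $\mathbf P_x$-a.s. for q.e. $x$.

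Integration by parts shows that $B^n$ converges locally uniformly to
$$B_t=e^t\bar B_t-\int_0^te^s\bar B_s\,ds .\tag{3.4}$$
The set of paths on which $B^n$ converges locally uniformly is stable under shifts. So $B$ is a finite continuous AF. Define the AFs
$$N^u_t=\int_0^tu(X_s)\,ds-B_t,\qquad M^u_t=u(X_t)-u(X_0)-N^u_t .$$

The bound in Proposition 3.3(b) passes to $\bar B$, and (3.2) gives the same bound for $\sup|U|$. Since
$$\sup_{t\le T}(|M^u_t|+|N^u_t|)\le Ce^T(\sup|U|+\sup|\bar B|),$$
we obtain (1.2).

*$M^u$ is a local martingale.* Work under $\mathbf P_\mu$, or under $\mathbf P_x$ for $x$ outside a suitable exceptional set. Put $U^n_t=e^{-t}u_n(X_t)$. The martingales $\bar M^n=U^n-U^n_0+\bar B^n$ converge a.s. locally uniformly to $\bar M=U-U_0+\bar B$.

Let $q\in D$ be a 1-excessive majorant of $|u_1|+\sum_n|u_{n+1}-u_n|$, which lies in $D$ by (2.2). Put $Y'_t=e^{-t}q(X_t)$. Every jump of $\bar M^n$ at a time $t$ has size at most $Y'_{t-}+Y'_t$. The stopping times
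$$\rho_k=k\wedge\inf\{t:Y'_t+\sup_n|\bar M^n_t|>k\}$$
increase to $\infty$, and
$$\sup_{n,t}|\bar M^n_{t\wedge\rho_k}|\le2k+Y'_{\rho_k}\in L^1 .$$
Dominated convergence gives
$$\mathbf E\sup_{t\le\rho_k}|\bar M^n_t-\bar M_t|\longrightarrow0\qquad(n\to\infty).\tag{3.5}$$
So $\bar M$ is a local martingale. By (3.4),
$$M^u_t=e^t\bar M_t-\int_0^te^s\bar M_s\,ds=\int_0^te^s\,d\bar M_s,$$
which is a local martingale too.

*Zero quadratic variation.* We have
$$Q_\pi(\bar B)^{1/2}\le Q_\pi(\bar B^n)^{1/2}+Q_\pi(\bar M-\bar M^n)^{1/2}+Q_\pi(U-U^n)^{1/2}.$$
As the mesh tends to $0$, the first term tends to $0$. The second tends in probability to $[\bar M-\bar M^n]_T^{1/2}$, which is small in probability for large $n$, by (3.5) and Davis' inequality. The third is small in probability for large $n$, uniformly in $\pi$, by Proposition 3.3(a). Thus $\bar B$ has zero quadratic variation. By (3.4), so do $B$ and $N^u$.

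*Uniqueness.* The difference $W$ of the martingale parts of two decompositions is a continuous AF of zero quadratic variation. It is a $\mathbf P_x$-local martingale for q.e. $x$. Stopped when $|W|$ reaches $k$, it is a bounded $\mathbf P_\mu$-martingale with zero bracket. Hence $W\equiv0$ $\mathbf P_x$-a.s. for a.e. $x$.

By (F1) and the Markov property, for q.e. $x$ there are times $t_j\downarrow0$ such that $W$ is $\mathbf P_x$-a.s. constant on $[t_j,\infty)$. By continuity $W\equiv0$. ∎

**Example 3.4.** Let $E=\{0,1,2,\dots\}$, $m\{j\}=8^{-j}$, $D=L^2(m)$, and
$$\mathcal E(u,v)=(u,v)-v(0)\sum_{j\ge1}4^{-j}u(j).$$
By Cauchy–Schwarz the sum has modulus at most $\|u\|_2$, so $\mathcal E$ is bounded and nonnegative. It is the regular semi-Dirichlet form of a chain with unit holding rates. The chain moves from $0$ to $j\ge1$ with probability $4^{-j}$, and all other jumps go to the cemetery.

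The function $u(j)=2^j$ lies in $D$. Let $J$ be the first jump time and $\rho$ any stopping time with $\mathbf P_0(\rho>0)>0$. The compensation formula gives
$$\mathbf E_0[M^u]_\rho\ge\mathbf E_0[\rho\wedge J]\sum_{j\ge1}4^{-j}(2^j-1)^2=\infty .$$
So a theorem valid for all $u\in D$ cannot assert local square integrability.

## 4. The converse

For $f\in L^2$ put
$$\mathcal E^\delta(f)=\delta^{-1}(f-e^{-\delta}T_\delta f,f)\ge0 .$$

**Lemma 4.1.** *If $\delta_n\to0$, $f_n\to f$ weakly in $L^2$, and $\mathcal E^{\delta_n}(f_n)\le a^2$, then $f\in D$ and $\|f\|\le a$.*

*Proof.* Let $I_\delta=\delta^{-1}\int_0^\delta e^{-t}T_t\,dt$, a bounded operator from $L^2$ to $D$. For $g$ in the domain of the generator,
$$\delta\,\mathcal E^\delta(g)\ge\tfrac12\big(\|g\|_2^2-\|e^{-\delta}T_\delta g\|_2^2\big)=\int_0^\delta\|e^{-t}T_tg\|^2\,dt\ge\delta\|I_\delta g\|^2 .$$
By density, $\|I_\delta g\|^2\le\mathcal E^\delta(g)$ for all $g\in L^2$. So $\|I_{\delta_n}f_n\|\le a$. The $L^2$-adjoints of $I_{\delta_n}$ tend strongly to the identity, so $I_{\delta_n}f_n\to f$ weakly in $L^2$. Weak compactness of balls in $D$ finishes the proof. ∎

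### Proof of Theorem 2

(1)⇒(2). By (F1), the quasi-continuous version satisfies $\tilde u(X)=u_n(X)$ on $[0,\tau_{V_n})$. Apply Theorem 1 and (F6).

(2)⇒(3). By (2.1), $u(X_t)=\tilde u(X_t)$ $\mathbf P_\mu$-a.s. for each $t$. Use the remark after (1.1).

(3)⇒(1). We construct $g\in D_b$ with $g>0$ q.e. and $gu\in D_b$. Assume $\delta_n\le1$, and write $Q^\delta_t=Q^\delta_t(u(X))$.

*Step 1: penalize the quadratic sums.* Fix $\varepsilon\in(0,1]$ and $\delta=\delta_n$. Define
$$c(x,y)=\big(1-\varepsilon^2(u(x)-u(y))^2\big)^+,\qquad\Pi f(x)=e^{-\delta}\int c(x,y)f(y)\,P_\delta(x,dy),$$
$$\psi=\psi_{\varepsilon,n}=\delta\sum_{j\ge0}\Pi^j\phi,\qquad h_\delta=\delta\sum_{j\ge0}e^{-j\delta}P_{j\delta}\phi .$$
Then $0\le\psi\le h_\delta$ and $\|h_\delta\|_2\le2\|\phi\|_2$. Also $h_\delta\to h$ in $L^2$ as $\delta\to0$.

Consider the finite measure
$$J(dx,dy)=\delta^{-1}e^{-\delta}\psi(x)\psi(y)\,m(dx)P_\delta(x,dy).$$
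Pairing the identity $\psi-\Pi\psi=\delta\phi$ with $\psi$ gives
$$\mathcal E^\delta(\psi)+\int(1-c)\,dJ=(\phi,\psi)\le2\|\phi\|_2^2 .\tag{4.1}$$

*Step 2: insert a phase.* For every real Borel function $\theta$,
$$\mathcal E^\delta(\psi\cos\theta)+\mathcal E^\delta(\psi\sin\theta)=\mathcal E^\delta(\psi)+\int\big(1-\cos(\theta(x)-\theta(y))\big)\,dJ .\tag{4.2}$$
Let $F:\mathbb R\to[-1,1]$ be 1-Lipschitz, and take $\theta=\arcsin(\varepsilon F(u)/2)$. Since $\arcsin$ is $(2/\sqrt3)$-Lipschitz on $[-\frac12,\frac12]$,
$$1-\cos(\theta(x)-\theta(y))\le\frac{\varepsilon^2}6\big(F(u(x))-F(u(y))\big)^2\le1\wedge\varepsilon^2(u(x)-u(y))^2=1-c(x,y).$$
By (4.1) and (4.2), $\mathcal E^\delta(\psi F(u))\le8\varepsilon^{-2}\|\phi\|_2^2$.

Let $\psi_\varepsilon$ be a weak $L^2$ limit of a subsequence of $(\psi_{\varepsilon,n})_n$. Then $0\le\psi_\varepsilon\le h$. By Lemma 4.1, $\psi_\varepsilon$ and $\psi_\varepsilon F(u)$ belong to $D$ for every such $F$, and
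$$\|\psi_\varepsilon\|\le C,\qquad\|\psi_\varepsilon F(u)\|\le C/\varepsilon .\tag{4.3}$$

*Step 3: use tightness.* On $\{j\delta<\zeta\}$ we have
$$1-\prod_{i=1}^jc(X_{(i-1)\delta},X_{i\delta})\le1\wedge\varepsilon^2Q^\delta_{j\delta}.$$
Therefore
$$\begin{aligned}\mu(h_\delta-\psi)&\le\delta\sum_je^{-j\delta}\,\mathbf E_\mu[1\wedge\varepsilon^2Q^\delta_{j\delta};\ j\delta<\zeta]\\&\le e^\delta\Big(\delta+\int_0^\infty e^{-t}\,\mathbf E_\mu[1\wedge\varepsilon^2Q^\delta_t;\ t<\zeta]\,dt\Big).\end{aligned}$$
Here the extra $\delta$ bounds $\int_0^\infty\mathbf P_\mu(t-\delta<\zeta\le t)\,dt$. Since $\mu$ has an $L^2$ density, we may pass to the weak limit:
$$\mu(h-\psi_\varepsilon)\le\int_0^\infty e^{-t}\sup_n\mathbf E_\mu[1\wedge\varepsilon^2Q^{\delta_n}_t;\ t<\zeta]\,dt .$$
By (1.1) and dominated convergence, the right side tends to $0$ as $\varepsilon\to0$. Since $0\le\psi_\varepsilon\le h$, it follows that $\psi_\varepsilon\to h$ in $L^2$. By (4.3), $\psi_\varepsilon\to h$ weakly in $D$.

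*Step 4: positivity quasi-everywhere.* Consider the convex cone
$$\mathcal C=\{g\in D_b:\ g\ge0,\ gu\in D_b\}.$$
For $R\ge1$ it contains $\psi_\varepsilon(1-|u|/R)^+$, because $(1-|r|/R)^+$ and $r(1-|r|/R)^+$ are bounded Lipschitz functions of $r$. As $R\to\infty$, these elements converge to $\psi_\varepsilon$ in $L^2$ and stay bounded in $D$, by (4.3).

The closure of $\mathcal C$ in $D$ is convex, hence weakly closed. So it contains every $\psi_\varepsilon$, and by Step 3 it contains $h$. By (F2), choose $g_j\in\mathcal C$ with $g_j\to h$ q.e. Choose $\alpha_j>0$ so small that $\sum\alpha_jg_j$ and $\sum\alpha_jg_ju$ converge in both $D$ and $L^\infty$. Then $g=\sum\alpha_jg_j\in\mathcal C$. Since $g\ge\alpha_jg_j$ q.e. for all $j$, and $h>0$, we have $g>0$ q.e.

Thus the sets $V_n=\{g>1/n\}$ form an element of $\Theta$. Take $F_n\in C^2(\mathbb R)$ with $F_n(0)=0$ and $F_n(r)=1/r$ for $r\ge1/n$. By Lemma 2.1, $(gu)F_n(g)\in D$. This function equals $u$ a.e. on $V_n$. ∎

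**Corollary 4.2.**

(a) *If $u_1,\dots,u_d\in D_{loc}$ and $F:\mathbb R^d\to\mathbb R$ is locally Lipschitz, then $F(u_1,\dots,u_d)\in D_{loc}$.*

(b) *Let $X'$ be the process of another quasi-regular semi-Dirichlet form $(\mathcal E',D')$ on $L^2(E;m')$, started from a law equivalent to $m'$. Suppose that, for each $T$, the law of $(X'_t)_{t\le T}$ on $\{T<\zeta'\}$ is absolutely continuous with respect to the $\mathbf P_\mu$-law of $(X_t)_{t\le T}$ on $\{T<\zeta\}$. Then $D_{loc}\subset D'_{loc}$.*

*Proof.* For $u\in D_{loc}$, the process $u(X)$ is locally bounded on $[0,\zeta)$ and satisfies (1.1) with $\delta_n=1/n$. Both operations preserve (1.1). Apply Theorem 2. ∎

## 5. Additive functionals

The classical way to represent an AF by a function is to take its mean under $\mathbf P_x$, which requires integrability. We replace the mean by a smoothed median. The next lemma uses only the Markov property.

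Let $A$ be a local AF. After discarding an exceptional set, assume that its defining set has full measure under every $\mathbf P_x$.

**Lemma 5.1.** *There is a universally measurable $u:E\to\mathbb R$ with the following property. Under every initial law there is a semimartingale $(a_t)$ on $[0,\zeta)$ such that, for each $t$,*
$$A_t-u(X_t)=a_t\quad\text{a.s. on }\{t<\zeta\}.$$

*Proof.* The function
$$F(x,b)=\mathbf E_x\int_0^\zeta e^{-s}\tanh(A_s-b)\,ds$$
is continuous and strictly decreasing in $b$, and it changes sign. Let $-u(x)$ be its zero.

Let $H$ be the Hilbert space of functions on $\mathbb R$ with
$$\|z\|_H^2=\int(z^2+z'^2+z''^2)\,\frac{da}{1+a^2}<\infty .$$
It embeds continuously in $C^1[-k,k]$ for each $k$. Fix an initial law and put
$$\xi_s=e^{-s}1_{\{s<\zeta\}}\tanh(A_s-\cdot\,)\in H,\qquad Z_t=\mathbf E\Big[\int_t^\infty\xi_s\,ds\,\Big|\,\mathcal F_t\Big].$$
Since $\|\xi_s\|_H\le Ce^{-s}$, the process $Z$ is a bounded $H$-valued martingale minus $\int_0^t\xi_s\,ds$. Take its càdlàg version. For every deterministic partition,
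$$\sum_i\mathbf E\|\Delta_iZ\|_H^2\le C,\qquad\sum_i\big\|\mathbf E[\Delta_iZ\mid\mathcal F_{t_i}]\big\|_H\le C.\tag{5.1}$$
By additivity and the Markov property, for each $t$,
$$Z_t(a)=e^{-t}F(X_t,a-A_t)\quad\text{for all }a,\text{ a.s. on }\{t<\zeta\}.\tag{5.2}$$
So it suffices to show that the zero of $Z_t(\cdot)$ is a semimartingale on $[0,\zeta)$.

*Localization.* Put $\gamma_t=-Z_t'(0)\ge0$. Since $|\tanh''|\le2\tanh'\le2$, the function $Z_t'$ is 2-Lipschitz and
$$-Z_t'(a)\ge e^{-2|a|}\gamma_t .$$
These statements hold a.s. for fixed $t$, and hence for all $t$ by right continuity. Define three increasing sequences of stopping times:
$$\rho_k=\inf\{t:\gamma_t<1/k\},\qquad\rho_k^+=\inf\{t:Z_t(k)\ge0\},\qquad\rho_k^-=\inf\{t:Z_t(-k)\le0\}.$$
By right continuity and optional sampling,
$$\mathbf E\int_{\rho_k}^\infty e^{-s}1_{\{s<\zeta\}}\tanh'(A_s)\,ds\le\frac1k,\qquad\mathbf E\int_{\rho_k^+}^\infty e^{-s}1_{\{s<\zeta\}}\tanh(A_s-k)\,ds\ge0 .$$
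Let $k\to\infty$. Since $\tanh'>0$ and $\tanh(A_s-k)\to-1$, we get $\lim\rho_k\ge\zeta$ and $\lim\rho_k^+\ge\zeta$. The same argument applies to $\rho_k^-$. Thus
$$\tau_k:=\rho_k\wedge\rho_k^+\wedge\rho_k^-\wedge\zeta\uparrow\zeta .$$

*The zero is locally a quasimartingale.* For $t<\tau_k$, the function $Z_t$ has a unique zero $a_t$. It lies in $(-k,k)$, and $Z_t'\le-e^{-2k}/k$ on $[-k,k]$. For $s<t<\tau_k$ this gives
$$|a_t-a_s|\le C_k|Z_t(a_s)|=C_k|(Z_t-Z_s)(a_s)|\le C_k'\|Z_t-Z_s\|_H .$$
So $b_t=a_t1_{\{t<\tau_k\}}$ is bounded, adapted and càdlàg. Expanding $0=Z_t(a_t)$ around $a_s$, we find for $s<t<\tau_k$ that
$$\big|(Z_t-Z_s)(a_s)+Z_s'(a_s)(a_t-a_s)\big|\le C_k\|Z_t-Z_s\|_H^2 .$$

Define $\ell_s(z)=-z(a_s)/Z_s'(a_s)$ on $\{s<\tau_k\}$, and $\ell_s=0$ otherwise. This is an $\mathcal F_s$-measurable linear functional on $H$ of norm at most $C_k$. Since $Z$ and $b$ are bounded, for all $s<t$ we have
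$$|b_t-b_s-\ell_s(Z_t-Z_s)|\le C_k\big(\|Z_t-Z_s\|_H^2+1_{\{s<\tau_k\le t\}}\big).$$
Together with (5.1), this bounds $\sum_i\mathbf E\big|\mathbf E[\Delta_ib\mid\mathcal F_{t_i}]\big|$ uniformly over all partitions. So $b$ is a quasimartingale, and hence a semimartingale by Rao's theorem [DM, VI.40]. By (5.2), $a_t=A_t-u(X_t)$ a.s. on $\{t<\zeta\}$. ∎

### Proof of Theorem 3

(1)⇒(2) follows from Theorem 2, and (2)⇒(3) was noted after (1.1).

(3)⇒(1). Take $u$ and $(a_t)$ from Lemma 5.1. Under $\mathbf P_\mu$, both $A$ and $a$ satisfy (1.1) along the same sequence. Hence so does $u(X)$. By (2.1) this is unaffected if $u$ is replaced by a Borel $m$-version. Theorem 2 shows that $u$ has a quasi-continuous $m$-version $\tilde u\in D_{loc}$.

Now work under $\mathbf P_\mu$, or under $\mathbf P_x$ for q.e. $x$. By (F1), for a.e. $t$ we have $A_t-\tilde u(X_t)=a_t$ a.s. on $\{t<\zeta\}$. Both sides are right continuous on $[0,\zeta)$, so they are indistinguishable there. Thus $S=A-\tilde u(X)+\tilde u(X_0)$ has the required properties.

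In the last assertion, "if" follows from Theorem 1 and (F6). For "only if", write $A$ as in (1), with $u=u_n$ on $V_n$. Put $\tau=\tau_{V_n}$ and $W=A-N^{u_n}$. On $[0,\tau)$ the process $W$ is continuous and equals $M^{u_n}+S$. Let $\tau_k\uparrow\zeta$ localize $S$, and let $W^k$ be $W$ stopped just before $\tau\wedge\tau_k$. Then $W^k$ is a continuous semimartingale.

Under $\mathbf P_\mu$ its bracket vanishes, because $A$ and $N^{u_n}$ have zero quadratic variation. So, for a.e. $x$, $W$ has locally finite variation on $[0,\tau)$, $\mathbf P_x$-a.s.

By (F1) and the Markov property, for q.e. $x$ the same holds on $[t_j,\tau)$ for some sequence $t_j\downarrow0$. The $\mathbf P_x$-bracket of $W^k$ is then constant on $(0,\infty)$, and hence zero by continuity. So $W^k$ has locally finite variation under $\mathbf P_x$ as well. ∎

## 6. Local control always holds

It remains to prove (LC). We use two known facts.

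**(G1) Ground state transform.** Let $\tilde{\mathcal E}$ be the symmetric part of $\mathcal E$, with resolvent $\tilde G_\alpha$, and put $g=\tilde G_1\phi\in D$. Then $g>0$ a.e., and
$$\mathcal D=\{v:gv\in D\},\qquad\eta(v,w)=\tilde{\mathcal E}_1(gv,gw)$$
is a quasi-regular symmetric Dirichlet form on $L^2(g^2m)$ with the same nests as $\mathcal E$. See [MR2], [K, pp. 838–839], and the proof of [MMS, Theorem 5.4]. Note that $\eta(v,v)\ge\int v^2g^2\,dm$, so $\eta$ and $\eta_1$ are comparable.

**(G2) Local form bounds.** If $\kappa$ is a finite measure charging no exceptional set, there is a nest $\{\Gamma_n\}$ such that
$$\int_{\Gamma_n}v^2\,d\kappa\le C_n\,\eta(v,v)\qquad(v\in\mathcal D).$$
Indeed, the restrictions of a smooth measure to a suitable nest are of Kato class [AM], and Kato class measures are form bounded [SV].

*Proof of* (LC). The function $h/g\in\mathcal D$ has a finite quasi-continuous version. Its product with $g$ equals $h>0$ q.e., so $g>0$ q.e. The sets
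$$W_n=\{h>1/n,\ 1/n<g<n\}$$
therefore form an element of $\Theta$.

By the semi-Dirichlet property $nh\wedge1\in D$. So $(nh\wedge1)/g\in\mathcal D$, and this function equals $1/g$ on $W_n$. Composing it with bounded Lipschitz functions that vanish at $0$, we obtain bounded $a_n,b_n\in\mathcal D$ with
$$a_n=1/g,\qquad b_n=g\qquad\text{on }W_n .$$

Let $\mu_{\langle a\rangle}$ denote the energy measure of $a\in\mathcal D$ for $\eta$. It is finite and charges no exceptional set. For bounded $a,v\in\mathcal D$, the Beurling–Deny formula and the Leibniz rule [FOT, §3.2] give
$$\eta(av,av)\le2\|a\|_\infty^2\,\eta(v,v)+2\int v^2\,d\mu_{\langle a\rangle}.\tag{6.1}$$
Choose $c_n>0$ so that $\kappa=\sum_nc_n(\mu_{\langle a_n\rangle}+\mu_{\langle b_n\rangle})$ is finite, and take $\{\Gamma_n\}$ from (G2). Let $V_n$ be the intersection of $W_n$ with the fine interior of $\Gamma_n$. Then $\{V_n\}\in\Theta$.

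If $v\in\mathcal D_{V_n}$ is bounded, then $v/g=a_nv$ and $gv=b_nv$ belong to $\mathcal D_{V_n}$. By (6.1) and (G2),
$$\eta(v/g,v/g)+\eta(gv,gv)\le C_n'\,\eta(v,v).$$
By truncation this extends to all $v\in\mathcal D_{V_n}$. So multiplication by $g$ is a bounded bijection of $(\mathcal D_{V_n},\eta)$ with bounded inverse. Consequently
$$D_{V_n}=g\,\mathcal D_{V_n}=\mathcal D_{V_n},\qquad\|v\|^2=\eta(v/g,v/g)\asymp\eta(v,v)\quad(v\in D_{V_n}).$$
Since $\|v\|_2\le\|v\|$, we also have $\|v\|^2\asymp\eta(v,v)+\|v\|_2^2$.

The restriction $\eta^{(n)}$ of $\eta$ to $D_{V_n}$ is therefore a closed symmetric form on $L^2(V_n;m)$. It is densely defined by (F6), and Markovian because $\eta$ is. This proves (LC) and completes the proof of Theorem 4. ∎
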